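\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathcal]{euscript}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\acat}{\mathrm{acat}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem*{AEGT}{Analog Eilenberg--Ganea theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{Analog category and most likely paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, directly from the definition, of the theorem of Knudsen and Weinberger that the analog category of a torsion-free group is its cohomological dimension. Choosing the most likely path to each point labels the universal cover by group elements, and the pigeonhole principle applied to these labels bounds the dimension.
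\end{abstract}

\maketitle

\section{Introduction}

In 1957, Eilenberg and Ganea \cite{EG} identified the Lusternik--Schnirelmann category of an aspherical complex with the cohomological dimension of its fundamental group, up to a low-dimensional exception later removed by Stallings and Swan \cite{Stallings,Swan}. In the language of Farber's topological robotics \cite{Farber}, the category measures how many continuous rules a robot needs in order to travel from a basepoint to an arbitrary destination.

Knudsen and Weinberger \cite{KW1}, and independently Dranishnikov and Jauhari \cite{DJ}, let the robot instead draw one of at most $n+1$ paths at random, from a distribution depending continuously on the destination. The least such $n$ is the \emph{analog category} (Definition \ref{def:acat}). Randomness can help a great deal, as $\acat(\mathbb{RP}^\infty)=1$. The main result of \cite{KW1} (Theorem \ref{thm:main} below) says that, for aspherical spaces, it cannot help without torsion.

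\begin{AEGT}
If $G$ is a torsion-free group, then $\acat(BG)=\cd(G)$.
\end{AEGT}

In this paper, we prove the theorem by having the robot \emph{always take the most likely path}. This rule is discontinuous. However, a most likely path has probability at least $\frac{1}{n+1}$, so it cannot appear out of nowhere, and the rule switches locally among at most $n+1$ sheets of the universal cover. We thereby label the points of $EG$ by elements of $G$, using locally at most $n+1$ labels. Wedging together the labels of the vertices of a small simplex gives a map of free resolutions, which vanishes above degree $n$ because some label repeats. Thus, $\cd(G)\leq n$.

The original proof \cite[Thm. 7.4]{KW1} replaces the space of fiberwise measures on paths by the bundle $EG\times_G\Delta^G_n$, where $\Delta_n^G$ is the $n$-skeleton of the simplex spanned by $G$. This replacement rests on a point-set study of spaces of measures, on base change, and on fiber homotopy invariance \cite[Thm. 2.7, \S\S4, 5, 8]{KW1}. The lower bound then comes from the complex $\Delta^G_n/G$, in three cases. The descriptions of analog category in \cite[Prop. 2.1]{KW2} and \cite[\S2]{Dranishnikov} pass through the same bundle, and Jauhari and Knudsen \cite{JK} have recently recast the lower bound in terms of classifying spaces for families of subgroups. Our lower bound needs no bundle of measures, no homotopy invariance, and no division into cases. All that we use about the topology on measures is its definition and the two-line Lemma \ref{lem:open}.

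Several ingredients are borrowed. Labeling a point by its largest coordinate is a familiar device from the circle of ideas around Sperner's lemma and Lebesgue's covering theorem \cite{Sperner,Ivanov}, and Proposition \ref{prop:lebesgue} is an equivariant relative of the latter. The resolution of Lemma \ref{lem:exterior} is well known: it underlies Zarelua's exterior cohomology (see \cite{Pirashvili}, and compare \cite[Prop. 5.9]{LMS}), and its freeness is the algebraic form of \cite[Lem. 7.5]{KW1}. For the upper bound, we keep the standard obstruction argument used in \cite{KW1} and then write down the required measures by a formula. We assume no result on analog category, nor the classical Eilenberg--Ganea theorem. Beyond textbook material, we quote only the Stallings--Swan theorem, which cannot be avoided (Remark \ref{remark:swan}).

\subsection{Conventions} As in \cite{KW1}, products and mapping spaces carry the compactly generated topologies of \cite{Steenrod}. These refine the ordinary topologies and receive the same maps from CW complexes. The group $G$ is discrete, and $\cd(G)$ is the supremum of those $k$ with $H^k(G;M)\neq0$ for some $G$-module $M$. We write $q:EG\to BG$ for the universal cover of the CW complex $BG$, with $G$ acting on the left, and we fix basepoints with $q(e_0)=x_0$.

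\section{Measures on path spaces}

We begin by unwinding \cite[Defs. 2.1, 5.1, 6.1]{KW1}. For a space $Z$, let $\mathcal{P}(Z)$ be the set of finitely supported probability measures on $Z$, with the quotient topology determined by the maps
\[
Z^m\times\Delta^{m-1}\to\mathcal{P}(Z),\qquad (z_1,\ldots,z_m,t_1,\ldots,t_m)\mapsto\sum_{i=1}^mt_i\delta_{z_i}.
\]

\begin{lemma}\label{lem:open}
For $O\subseteq Z$ open and $a\in\mathbb{R}$, the set $\{\mu\in\mathcal{P}(Z):\mu(O)>a\}$ is open.
\end{lemma}
\begin{proof}
Its preimage in $Z^m\times\Delta^{m-1}$ is the union, over $I\subseteq\{1,\ldots,m\}$, of the open sets on which $\sum_{i\in I}t_i>a$ and $z_i\in O$ for all $i\in I$.
\end{proof}

Let $\Pi$ be the space of paths in $BG$ starting at $x_0$.

\begin{definition}\label{def:acat}
An \emph{$n$-planner} is a continuous map $s:BG\to\mathcal{P}(\Pi)$ such that each $s(x)$ is supported on at most $n+1$ paths, all ending at $x$. The \emph{analog category} $\acat(BG)$ is the least $n$ for which an $n$-planner exists, or $\infty$ if there is none.
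\end{definition}

Our goal is the following result, in which infinite values are allowed. Its proof is completed in Section \ref{section:proof}.

\begin{theorem}[Knudsen--Weinberger]\label{thm:main}
If $G$ is a torsion-free group, then $\acat(BG)=\cd(G)$.
\end{theorem}

\section{Labelings of the universal cover}

The lower bound passes through the following notion.

\begin{definition}
An \emph{$n$-labeling} is an equivariant function $c:EG\to G$, not required to be continuous, such that every point has a neighborhood on which $c$ takes at most $n+1$ values.
\end{definition}

\begin{proposition}\label{prop:mode}
If there is an $n$-planner, then there is an $n$-labeling.
\end{proposition}
\begin{proof}
For $\gamma\in\Pi$, let $\ell(\gamma)$ be the endpoint of the lift of $\gamma$ starting at $e_0$. The map $\ell:\Pi\to EG$ is continuous by the homotopy lifting property. Given an $n$-planner $s$, choose for each $x\in BG$ a path $\gamma_x$ of greatest mass under $s(x)$. This mass is at least $\frac{1}{n+1}$. Since $G$ acts simply transitively on the fibers of $q$, the equation
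\[
c(e)\cdot\ell(\gamma_{q(e)})=e
\]
defines an equivariant function $c:EG\to G$.

Fix $e\in EG$ and an open neighborhood $V$ of $e$ on which $q$ is injective. Let $S$ be the set of $g\in G$ such that $g\cdot\ell(\gamma)=e$ for some $\gamma$ in the support of $s(q(e))$, so that $|S|\leq n+1$. The open set
\[
O=\{\gamma\in\Pi: g\cdot\ell(\gamma)\in V\text{ for some }g\in S\}
\]
has mass $1$ under $s(q(e))$. By Lemma \ref{lem:open}, it has mass greater than $\frac{n}{n+1}$ under $s(q(v))$ for all $v$ in a neighborhood $W\subseteq V$ of $e$. For such $v$, the path $\gamma_{q(v)}$ is too heavy to lie outside $O$, so $g\cdot\ell(\gamma_{q(v)})\in V$ for some $g\in S$. The only point of $V$ over $q(v)$ is $v$, whence $c(v)=g$. Thus, $c(W)\subseteq S$.
\end{proof}

\begin{proposition}\label{prop:lebesgue}
If $G$ is torsion-free and there is an $n$-labeling, then $\cd(G)\leq n$.
\end{proposition}

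For the proof, consider the exterior powers $A_k=\bigwedge_\Z^{k+1}\Z[G]$, with the diagonal action of $G$ and the differential
\[
\partial(g_0\wedge\cdots\wedge g_k)=\sum_{i=0}^k(-1)^i\,g_0\wedge\cdots\wedge\widehat{g_i}\wedge\cdots\wedge g_k.
\]
For $k=0$, this formula is the augmentation to $A_{-1}=\Z$.

\begin{lemma}\label{lem:exterior}
If $G$ is torsion-free, then $A_*$ is a free resolution of $\Z$ over $\Z[G]$.
\end{lemma}
\begin{proof}
Exactness follows from the identity $\partial(g\wedge a)+g\wedge\partial a=a$, for any fixed $g\in G$. For $k\geq0$, the group $A_k$ is a direct sum of copies of $\Z$ indexed by the $(k+1)$-element subsets $S\subseteq G$, and $G$ permutes the summands as it permutes the subsets. It does so freely: if $gS=S$ and $h\in S$, then every $g^ih$ lies in the finite set $S$, so $g$ has finite order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lebesgue}]
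The open sets on which the labeling $c$ takes at most $n+1$ values form a $G$-invariant cover of $EG$. Let $C_*$ be the complex spanned by the singular simplices lying in some member of this cover. By the theorem on small simplices \cite[Prop. 2.21]{Hatcher}, it computes the homology of the contractible space $EG$. Since $G$ permutes its basis freely, $C_*$ is also a free resolution of $\Z$.

Writing $\sigma_0,\ldots,\sigma_k\in EG$ for the vertices of a singular simplex $\sigma$, define
\[
\varphi:C_*\to A_*,\qquad \varphi(\sigma)=c(\sigma_0)\wedge\cdots\wedge c(\sigma_k).
\]
This is an equivariant, augmentation-preserving chain map between free resolutions, hence a chain homotopy equivalence over $\Z[G]$ \cite[Thm. I.7.5]{Brown}. For $k>n$, two of the $k+1$ labels coincide, so $\varphi$ vanishes in degree $k$. For every $G$-module $M$ and $k>n$, then, the zero map is an isomorphism from $H^k(G;M)$ to itself, and $H^k(G;M)=0$.
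\end{proof}

\begin{remark}
If $G$ has torsion, the stabilizer of each subset $S$ is still finite, so $A_*\otimes\mathbb{Q}$ is a projective resolution over $\mathbb{Q}[G]$. The same argument therefore gives $\cd_{\mathbb{Q}}(G)\leq\acat(BG)$ for every group $G$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

It remains to construct a planner. Let $\Delta^G$ be the simplex with vertex set $G$, carrying the CW topology and the action by left multiplication, and let $\Delta^G_n$ be its $n$-skeleton. The following fact is standard.

\begin{lemma}\label{lem:obstruction}
If $\cd(G)=n<\infty$, then there is a continuous equivariant map $f:EG\to\Delta^G_n$.
\end{lemma}
\begin{proof}
An equivariant map from the $k$-skeleton of $EG$ to a $k$-connected $G$-space extends over the $(k+1)$-skeleton: extend over one cell in each orbit, and translate.

If $n\leq1$, then $G$ is free by the Stallings--Swan theorem \cite{Stallings,Swan}, and trivial if $n=0$. Its Cayley tree is a contractible invariant subcomplex of $\Delta^G_n$, and we map $EG$ into it one skeleton at a time.

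If $n\geq2$, then $\Delta^G_n$ is $(n-1)$-connected, since $\Delta^G$ is contractible, so $f$ can be defined on the $n$-skeleton. Suppose it defined on the $k$-skeleton, with $k\geq n$. As the target is simply connected, obstruction theory \cite[\S II.3]{tomDieck} provides a class in $H^{k+1}(G;\pi_k(\Delta^G_n))$ whose vanishing allows us to extend $f$ equivariantly over the $(k+1)$-skeleton, after altering it only on the open $k$-cells. This group is zero, since $k+1>\cd(G)$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:mode} and \ref{prop:lebesgue} show that $\cd(G)\leq\acat(BG)$. For the reverse inequality, we may assume that $\cd(G)=n<\infty$. Take $f$ as in Lemma \ref{lem:obstruction}, and write $f_g(e)$ for the barycentric coordinate of $f(e)$ at $g$. Projecting a contraction of $EG$ to $BG$ gives a continuous map $h:EG\to\Pi$ such that $h(e)$ ends at $q(e)$. Set
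\[
s(q(e))=\sum_{g\in G}f_g(e)\,\delta_{h(g^{-1}e)}.
\]
Since $f_{ag}(ae)=f_g(e)$ for $a\in G$, the right-hand side depends only on $q(e)$. It is a probability measure supported on at most $n+1$ paths, all ending at $q(e)$.

To see that $s$ is continuous, it suffices to consider $s\circ q$ on a closed cell of $EG$. By compactness, $f$ carries this cell into the face spanned by finitely many distinct elements $g_1,\ldots,g_m$. On the cell, $s\circ q$ is therefore the continuous map
\[
e\mapsto\big(h(g_1^{-1}e),\ldots,h(g_m^{-1}e),f_{g_1}(e),\ldots,f_{g_m}(e)\big)\in\Pi^m\times\Delta^{m-1}
\]
followed by the projection to $\mathcal{P}(\Pi)$. Thus, $s$ is an $n$-planner.
\end{proof}

\begin{remark}\label{remark:swan}
The Stallings--Swan theorem enters only in the upper bound for $n\leq1$. Obstruction theory alone does not suffice for $n=1$, since the fundamental group of the graph $\Delta^G_1$ is not Abelian. In fact, any proof must use or reprove this theorem: a torsion-free group with $\acat(BG)=1$ is free \cite[proof of Thm. 7.4]{KW1}, so Theorem \ref{thm:main} implies that groups of cohomological dimension one are free.
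\end{remark}

\end{document}
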